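# The spectrum of a rotating, stratified gaseous star with a physical vacuum boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Makino proved that the linearized Euler–Poisson operator of a spherical, non-rotating, barotropic star has essential spectrum $\{0\}$. We remove all three restrictions. For uniformly rotating stars with a physical vacuum boundary, stratification of either sign and full self-gravity, we determine the essential spectrum exactly and show that the remaining spectrum is discrete. This answers two questions of Makino. We also prove a Weyl law for the acoustic modes. For spherical stars we prove completeness of the normal modes and the leading asymptotics of the g-modes, without the Cowling approximation.

## 1. Setting and results

### 1.1 The operator

Fix $\Omega\in\mathbb R^3$ and $\nu>0$. Consider an equilibrium that is static in the frame rotating with angular velocity $\Omega$. It has density $\rho$, pressure $P$, adiabatic sound speed $c$ and Newtonian potential $\Phi$, with $\Delta\Phi=4\pi\mathsf G\rho$.

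**(H1)** There is $w\in C^1(\mathbb R^3)$ such that $D=\{w>0\}$ is bounded and connected, $\nabla w\neq0$ on $\partial D$, and $\rho=\max(w,0)^\nu$. The ratio $c^2/w$ extends to a positive continuous function on $\overline D$.

**(H2)** $\nabla P=\rho\mathbf g$ in $D$, where $\mathbf g=-\nabla(\Phi-\frac12|\Omega\times x|^2)$, and $\mathbf g\ne0$ on $\partial D$.

Since $\rho$ is Hölder continuous, $\mathbf g$ is $C^1$. Taking the curl in (H2) gives $\nabla w\times\mathbf g=0$ on $\overline D$. Let $\mathbf e=\mathbf g/|\mathbf g|$, or any unit vector where $\mathbf g=0$, and put
$$\mathbf A=\frac{\nabla\rho}{\rho}-\frac{\mathbf g}{c^2},\qquad N^2=\mathbf A\cdot\mathbf g,\qquad \mathcal N=\mathbf g\mathbf A^T=N^2\mathbf e\mathbf e^T .$$
The field $w\mathbf A$ is continuous on $\overline D$. The squared buoyancy frequency $N^2$ may change sign.

**(H3)** Either **(a)** $\mathbf A$ extends continuously to $\overline D$, or **(b)** $N^2(x)\to+\infty$ as $x\to\partial D$.

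These hypotheses cover the following models.

- The stars of [JM] have $\Omega=0$, $\mathbf A=0$ and $\nu=1/(\gamma-1)$.
- The ideal-gas stars of [M1, M3], whose entropy $S$ is $C^1$ up to the boundary, satisfy (a), because $\mathbf A=-\nabla S/(\gamma C_V)$.
- Lane–Emden polytropes of index $\nu$ with $c^2=\Gamma P/\rho$ and $\Gamma>1+1/\nu$ satisfy (b).

The linearized equation is $\xi_{tt}+2\Omega\times\xi_t+L\xi=0$, where
$$L\xi=\rho^{-1}\big(\nabla(\rho\,\mathcal D\xi)+\mathbf g\operatorname{div}(\rho\xi)\big)-\mathcal G\xi,$$
$$\mathcal D\xi=-c^2\operatorname{div}\xi-\mathbf g\cdot\xi,\qquad \mathcal G\xi=4\pi\mathsf G\,\Pi(\rho\xi).$$
Here $\Pi$ is the orthogonal projection onto gradients in $L^2(\mathbb R^3;\mathbb C^3)$. The dot product is bilinear throughout.

Let $H=L^2(D,\rho\,dx;\mathbb C^3)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $Z=L^2(D,\rho c^{-2}dx)$. The operator $\mathcal G$ is bounded and nonnegative on $H$. Integration by parts gives the form of $L$:
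$$q(\xi,\eta)=(\mathcal D\xi,\mathcal D\eta)_Z+(\mathcal N\xi,\eta)-(\mathcal G\xi,\eta).$$
Let $V\subset H$ be the completion of $C_c^\infty(D;\mathbb C^3)$ in the norm
$$\|\xi\|_V^2=\|\xi\|^2+\|\mathcal D\xi\|_Z^2+\int_D\rho|N^2||\mathbf e\cdot\xi|^2 .$$
By mollification, $V$ contains every $L^2$ field with compact support in $D$ and $L^2$ divergence. Since $N^2$ is bounded below, $q$ is closed and semibounded on $V$. We write $L$ for the associated self-adjoint operator. It is the Friedrichs extension of [JM, §2] and [M1, M3].

Solutions $e^{-i\omega t}\xi$ correspond to the kernel of
$$T(\omega)=L-\omega B-\omega^2,\qquad B\xi=i\,\mathbf f\times\xi,\qquad \mathbf f=2\Omega .$$
The spectrum of $T$ is the set where $T(\omega)$ is not invertible. Its essential spectrum is the set where $T(\omega)$ is not Fredholm.

### 1.2 Previous results

**Barotropic stars.** Jang and Makino [JM] treat spherical stars with $\Omega=0$, $\mathbf A=0$ and $1<\gamma<2$. Working in a graph-norm space, they show that the spectrum of $L$ consists of the infinitely degenerate eigenvalue $0$ and eigenvalues of finite multiplicity tending to $+\infty$. Makino [M2] extended this to isentropic rotating backgrounds, for the operator $L$ without the Coriolis term.

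**Rotation and stratification.** De Hoop, Holman and Iantchenko [HHI], building on work of Valette, determined the essential spectrum of *truncated* planets, where $\rho$ and $c$ are positive on the boundary. For the physical vacuum, Makino [M3] obtained intervals in the spectrum of an auxiliary first-order system. Their transfer to $T$ is conditional on an unproved supposition. He asks whether the spectra of $L$ and of $T$ consist only of eigenvalues.

**Spherical stratified stars.** The nature of the spectrum in a fixed harmonic degree was studied in [Be, ILLT, IST] for polytropic models and in [M1] for ideal gases. Makino [M1] proved that g-modes exist if $\inf N^2/r^2>0$ and the effect of the perturbed self-gravity is small. Their asymptotic formula is known from formal analysis [Ta]. Lin, Wang and Zhu [LWZ] proved stability criteria, including that $L$ has negative spectrum if $N^2<0$ somewhere.

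**Weyl laws** for scalar operators degenerating at the boundary are in [VS, CDHT].

### 1.3 New results

Define
$$\lambda_+(x)=\tfrac12\Big(N^2+4|\Omega|^2+\sqrt{(N^2+4|\Omega|^2)^2-16N^2(\Omega\cdot\mathbf e)^2}\Big),$$
$$a_-=\min\big(0,\inf_DN^2\big),\qquad a_+=\sup_D\lambda_+,\qquad I=[a_-,a_+]\cap\mathbb R .$$
In case (a), $a_+$ is finite. In case (b), $a_+=\infty$.

**Theorem 1.** *Assume (H1)–(H3). The essential spectrum of $T$ is the cross*
$$\Sigma=\{\omega\in\mathbb C:\ \omega^2\in I\}.$$
*Outside $\Sigma$, the spectrum consists of isolated eigenvalues of finite algebraic multiplicity. Moreover, $\sigma_{\rm ess}(L)$ is the closed convex hull of $\{0\}\cup N^2(D)$.*

For $\Omega=0$ and $\mathbf A=0$ we recover the conclusion of [JM], now in $H$ itself. For a rotating barotropic star, $\Sigma=[-2|\Omega|,2|\Omega|]$. The following corollary answers Questions 1 and 2 of [M3].

**Corollary.** *The spectrum of $L$ consists only of eigenvalues if and only if $N^2\equiv0$. The spectrum of $T$ consists only of eigenvalues if and only if $N^2\equiv0$ and $\Omega=0$.*

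**Theorem 2.** *Assume (H1), (H2) and case (a), and fix $\omega_0>\sqrt{a_+}$. As $\omega\to+\infty$,*
$$\sum_{\omega_0<\omega'\le\omega}\dim\ker T(\omega')\sim\frac{C_\nu\,\omega^4}{4\pi}\int_{\partial D}\frac{dS}{|\mathbf g|^2},\qquad C_\nu=\sum_{n\ge0}\Big(\frac{\nu}{2n+\nu}\Big)^2 .$$

In particular, for a star of mass $M_*$ and radius $R$, the nonzero eigenvalues in [JM] satisfy $\lambda_j\sim \mathsf GM_*R^{-3}\sqrt{j/C_\nu}$.

**Theorem 3.** *Assume (H1)–(H3), with $\Omega=0$, $D=B_R$, and $\rho,c$ radial. Let $L_l$ be the restriction of $L$ to spheroidal fields of degree $l$ and a fixed order $m$.*

1. *The nonzero spectrum of each $L_l$ is discrete. Hence $H$ has an orthonormal basis of eigenfunctions of $L$, and the eigenvalues are dense in $I$.*
2. *For $l\geq1$ and each sign, eigenvalues of $L_l$ of sign $\pm$ accumulate at $0$ if and only if $\pm N^2>0$ somewhere. In that case, list those of modulus at most $1$ by decreasing modulus, with multiplicity. Then*
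$$\lambda^\pm_{l,n}\sim\pm\frac{l(l+1)}{\pi^2n^2}\Big(\int_0^R\sqrt{\max(\pm N^2,0)}\,\frac{dr}r\Big)^2\qquad(n\to\infty).$$

Part 1 overlaps with the fixed-degree work cited above. To my knowledge, Theorems 1 and 2, the Corollary and part 2 of Theorem 3 have not been proved before. Differential rotation is not treated.

The main difficulty is to exclude additional essential spectrum created by the vacuum boundary, where the classical Lopatinskii theory used in [HHI] does not apply. We solve the degenerate boundary model explicitly in Lemma 3. Its possible frequencies form infinitely many branches, and all of them lie in $\Sigma$. The interior dispersion relation is classical [FS]. The use of $\ker\mathcal D$ and Schur complements follows [HHI].

## 2. Preliminaries

A *singular sequence* for $T(\omega)$ is a sequence of unit vectors $\xi_n\in\operatorname{Dom}L$ with $\xi_n\rightharpoonup0$ and $T(\omega)\xi_n\to0$ in $H$. We use two standard facts.

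- A closed operator has no singular sequence if and only if it has finite-dimensional kernel and closed range. This property and the index are stable under small bounded perturbations ([EE, §IX.1], [K, §IV.5]).
- An analytic Fredholm family on a connected open set, invertible at one point, is invertible outside a discrete set of eigenvalues of finite algebraic multiplicity [GGK, Ch. XI].

**Boundary charts.** At $x_0\in\partial D$, choose right-handed orthonormal coordinates centred at $x_0$, with $\mathbf e_3$ the inner normal. Put $z=w/|\nabla w(x_0)|$. Then $x\mapsto y=(x_1,x_2,z)$ is a $C^1$ chart whose derivative at $x_0$ is the identity. In this chart $\rho$ is a constant multiple of $z^\nu$, and $\mathbf e(x_0)=\pm\mathbf e_3$.

For $s>0$ and $\varphi$ vanishing for large $z$, Hardy's inequality reads
$$\int_0^\infty z^{s-1}|\varphi|^2\le\frac4{s^2}\int_0^\infty z^{s+1}|\varphi'|^2. \tag{1}$$
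Fix $s$ with $\max(0,\nu-1)<s<\nu$. Applying (1) in the charts gives
$$\int_Dw^{s-1}|u|^2\le C\int_D\rho\,(|\nabla u|^2+|u|^2). \tag{2}$$

Let $E=\{u\in Z:\nabla u\in H\}$, with its natural norm. Let $\mathcal B=\{\phi\in C_c^\infty(\mathbb R^3):\|\nabla\phi\|_{L^2}\le1\}$. By Sobolev's inequality and (2), $\mathcal B$ is bounded in $E$. Also
$$(\mathcal G\xi,\xi)=4\pi\mathsf G\sup_{\phi\in\mathcal B}|(\xi,\nabla\phi)|^2. \tag{3}$$

**Lemma 1.**

1. *The embedding $E\subset Z$ is compact.*
2. *The operator $\mathcal D_0\xi=-c^2\rho^{-1}\operatorname{div}(\rho\xi)=\mathcal D\xi-c^2\mathbf A\cdot\xi$ is bounded from $V$ to $Z$, and*
$$(\xi,\nabla v)=(\mathcal D_0\xi,v)_Z\qquad(\xi\in V,\ v\in E). \tag{4}$$
3. *If $\xi_n\rightharpoonup0$ in $V$, then $\sup_{\|v\|_E\le1}|(\xi_n,\nabla v)|\to0$ and $\mathcal G\xi_n\to0$ in $H$.*

*Proof.* By (2), the part of $\|u\|_Z^2$ coming from $\{w<\varepsilon\}$ is at most $C\varepsilon^{\nu-s}\|u\|_E^2$. Rellich's theorem then gives the first claim.

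Near $\partial D$ we have $c^2|\mathbf A|\le C$ and $|\mathbf A|\le C|N^2|$. Hence $c^2|\mathbf A\cdot\xi|^2\le C|N^2||\mathbf e\cdot\xi|^2$ there, and $\mathcal D_0$ is bounded. Identity (4) holds for test fields and extends by density.

The third claim follows from the first two and (3). ∎

Multiplication by $\chi\in C^\infty(\mathbb R^3)$ is bounded on $V$, since $\mathcal D(\chi\xi)=\chi\mathcal D\xi-c^2\nabla\chi\cdot\xi$.

**Matrix identities.** The form of $T(\omega)$ is
$$t_\omega(\xi,\eta)=(\mathcal D\xi,\mathcal D\eta)_Z-(M\xi,\eta)-(\mathcal G\xi,\eta),\qquad M(x)=\omega^2+\omega B-\mathcal N(x).$$
Write $[b]$ for the matrix of $b\times\cdot$. For a symmetric $3\times3$ matrix $S$,
$$\det(S+[b])=\det S+b\cdot Sb,\qquad \operatorname{adj}(S+[b])=\operatorname{adj}S+bb^T-[Sb].$$
Taking $S=\omega^2-\mathcal N$ and $b=i\omega\mathbf f$ gives
$$\det M=\omega^2d(\omega^2),\qquad \operatorname{adj}M=\omega^2(\omega^2-W)-i\omega\,[(\omega^2-\mathcal N)\mathbf f], \tag{5}$$
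where
$$W=N^2(1-\mathbf e\mathbf e^T)+\mathbf f\mathbf f^T,\qquad d(\lambda)=\lambda^2-(N^2+|\mathbf f|^2)\lambda+N^2(\mathbf f\cdot\mathbf e)^2 .$$
For $0\le h\le|\mathbf f\times\mathbf e|^2$, put
$$d_h(\lambda)=\lambda^2-\big(N^2+(\mathbf f\cdot\mathbf e)^2+h\big)\lambda+N^2(\mathbf f\cdot\mathbf e)^2.$$
The largest admissible $h$ gives $d_h=d$, whose larger root is $\lambda_+$.

**Lemma 2.** *The roots of every $d_h$ lie in $I$ for $x\in D$, and in case (a) for $x\in\overline D$. Moreover $|\mathbf f|^2\in I$, and*
$$I=\overline{\{k\cdot W(x)k:\ x\in D,\ k\in\mathbb R^3,\ |k|=1\}}. \tag{6}$$

*Proof.* The polynomial $d_h$ is the characteristic polynomial of $\operatorname{diag}(N^2,0)+vv^T$, where $v=(\sqrt h,\mathbf f\cdot\mathbf e)$. So its roots are real and at least $\min(0,N^2)$, and $\lambda_+\ge\max(0,N^2)$. For $\lambda>\lambda_+$ we have $d_h(\lambda)\ge d(\lambda)>0$. This proves the first claim in $D$, and the boundary case follows by continuity.

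In a frame with $\mathbf e_3=\mathbf e$ and $f_2=0$, one reads off that the eigenvalues of $W$ are $N^2$ and the roots of $d$. The right side of (6) is therefore a closed connected subset of $I$. It contains all values of $N^2$, of $\lambda_+$, and of $\mathbf e\cdot W\mathbf e=(\mathbf f\cdot\mathbf e)^2$. On $\partial D$ the vector $\mathbf e$ is normal, and every direction is normal to $\partial D$ somewhere. So the set also contains $0$ and $|\mathbf f|^2$, and it equals $I$. ∎

## 3. Every point of Σ has a singular sequence

The set of $\omega$ admitting a singular sequence is closed. By (6), we may therefore assume $\omega^2=k\cdot W(x_0)k$, with $x_0\in D$ and $|k|=1$.

The compression of $M(x_0)$ to $k^\perp$ has determinant $k\cdot\operatorname{adj}M(x_0)k$, which vanishes by (5). So there are a unit vector $a\in\mathbb C^3$ and $\beta\in\mathbb C$ with $k\cdot a=0$ and $M(x_0)a=\beta k$.

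Take $\chi\in C_c^\infty(B_\delta(x_0))$ with $\int\rho|\chi|^2=1$, and set
$$\psi=-a\cdot\nabla\chi-\chi\,\frac{a\cdot\mathbf g(x_0)}{c^2(x_0)},\qquad \xi_n=e^{ink\cdot x}\Big(\chi a+\frac{\psi k}{in}\Big),\qquad v_n=\frac{\beta\chi e^{ink\cdot x}}{in}.$$
For fixed $\delta$,
$$\mathcal D\xi_n=e^{ink\cdot x}\chi\,a\cdot\Big(\frac{c^2\,\mathbf g(x_0)}{c^2(x_0)}-\mathbf g\Big)+O(1/n),$$
$$M\xi_n-\nabla v_n=e^{ink\cdot x}\chi\,(M-M(x_0))a+O(1/n).$$
Also $\|\xi_n\|\to1$, $\xi_n\rightharpoonup0$ in $V$, and $v_n\to0$ in $Z$. By (4),
$$t_\omega(\xi_n,\eta)=(\mathcal D\xi_n,\mathcal D\eta)_Z-(M\xi_n-\nabla v_n,\eta)-(v_n,\mathcal D_0\eta)_Z-(\mathcal G\xi_n,\eta).$$
By Lemma 1 and continuity of the coefficients, $\limsup_n\|t_\omega(\xi_n,\cdot)\|_{V^*}$ tends to $0$ with $\delta$. A diagonal choice gives fields $\zeta_j$ with $\|\zeta_j\|\to1$ and $t_\omega(\zeta_j,\cdot)\to0$ in $V^*$. Their supports shrink to $x_0$, so $\zeta_j\rightharpoonup0$ in $H$.

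Choose $\kappa$ so that $q+\kappa$ is coercive on $V$, and solve $(q+\kappa)(\eta_j,\cdot)=t_\omega(\zeta_j,\cdot)$. Then $\eta_j\to0$ in $V$, $\zeta_j-\eta_j\in\operatorname{Dom}L$, and
$$T(\omega)(\zeta_j-\eta_j)=(\kappa+\omega B+\omega^2)\eta_j\to0.$$
After normalization, this is a singular sequence.

## 4. The Fredholm property outside Σ

Fix $\omega\notin\Sigma$. By (5) and Lemma 2, $M$ is invertible on $D$, and in case (a) on $\overline D$. At such a point $x_0$, put
$$\mathsf C=d(\omega^2)M^{-1}=\omega^2-W-\frac i\omega[(\omega^2-\mathcal N)\mathbf f].$$
By (6),
$$|k\cdot\mathsf Ck|\ge\operatorname{dist}(\omega^2,I)\,|k|^2\qquad(k\in\mathbb R^3). \tag{7}$$

### 4.1 The boundary model

Assume case (a), let $x_0\in\partial D$, and use the boundary chart. Let $X$ be the space of functions on $(0,\infty)$ with
$$\|\varphi\|_X^2=\int_0^\infty z^\nu(|\varphi'|^2+|\varphi|^2)\,dz<\infty.$$
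For a real unit vector $\theta\perp\mathbf e_3$, define a bounded operator $\mathcal T_\theta$ on $X$ by
$$(\mathcal T_\theta\varphi,\psi)_X=\int_0^\infty z^\nu\,\mathsf C(i\varphi\theta+\varphi'\mathbf e_3)\cdot\overline{(i\psi\theta+\psi'\mathbf e_3)}\,dz .$$

**Lemma 3.** *There is $c_0>0$ such that $\|\mathcal T_\theta\varphi\|_X\ge c_0\|\varphi\|_X$ for all $\theta$ and $\varphi$.*

*Proof.* Since $\mathcal T_\theta$ is norm-continuous on the circle, it suffices to treat a fixed $\theta$. Rotate the frame so that $\theta=\mathbf e_1$. The form becomes
$$\int_0^\infty z^\nu\big(\mathsf C_{33}\varphi'\bar\psi'+i\mathsf C_{31}\varphi\bar\psi'-i\mathsf C_{13}\varphi'\bar\psi+\mathsf C_{11}\varphi\bar\psi\big)dz, \tag{8}$$
where
$$\mathsf C_{11}=\omega^2-N^2-f_1^2,\qquad \mathsf C_{33}=\omega^2-f_3^2,$$
$$\mathsf C_{13}=-f_1f_3-i\omega f_2,\qquad \mathsf C_{31}=-f_1f_3+i\omega f_2 .$$

Put $Q(s)=\mathsf C_{33}s^2-2if_1f_3s-\mathsf C_{11}$. By (7), $\mathsf C_{33}\neq0$, and for real $\tau$,
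$$|Q(i\tau)|=|(\mathbf e_1+\tau\mathbf e_3)\cdot\mathsf C(\mathbf e_1+\tau\mathbf e_3)|\ge\operatorname{dist}(\omega^2,I)(1+\tau^2). \tag{9}$$
Thus no root of $Q$ crosses the imaginary axis as $\omega^2$ moves in the connected set $\mathbb C\setminus I$. As $\omega^2\to\infty$, we have $Q/\omega^2\to s^2-1$. Hence $Q$ has exactly one root $s_+$ with positive real part.

*Injectivity.* Suppose $\mathcal T_\theta\varphi=0$ and $\varphi\ne0$. By (1), $z^{\nu-1}\varphi$ is integrable near $0$. So
$$F(s)=\int_0^\infty z^{\nu-1}\varphi(z)e^{-sz}dz$$
is holomorphic for $\operatorname{Re}s>0$ and is not identically zero. We have
$$\int_0^\infty z^\nu\varphi e^{-sz}dz=-F',\qquad \int_0^\infty z^\nu\varphi'e^{-sz}dz=-\nu F-sF'.$$
There is no boundary term, because integrability of $z^{\nu-1}\varphi$ forces $z^\nu\varphi\to0$ along a sequence $z\to0$. Taking $\bar\psi=e^{-sz}$ in (8) gives
$$QF'+\frac\nu2\,(Q'+2\omega f_2)F=0.$$

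Let $n\ge0$ be the order of vanishing of $F$ at $s_+$. The coefficient of $(s-s_+)^n$ gives
$$(2n+\nu)\,Q'(s_+)=-2\nu\omega f_2 .$$
Now $Q'(s_+)^2$ equals the discriminant $4(\mathsf C_{11}\mathsf C_{33}-f_1^2f_3^2)$. Squaring therefore yields
$$d_h(\omega^2)=0,\qquad h=f_1^2+\Big(\frac{\nu}{2n+\nu}\Big)^2f_2^2 .$$
Since $0\le h\le f_1^2+f_2^2$, Lemma 2 gives $\omega^2\in I$. This is a contradiction.

*Lower bound.* Suppose $\|\varphi_n\|_X=1$ and $\mathcal T_\theta\varphi_n\to0$. Injectivity gives $\varphi_n\rightharpoonup0$. As in Lemma 1, $\varphi_n\to0$ in $L^2((0,b),z^\nu dz)$ for every $b$.

Test (8) with $\chi^2\varphi_n$, where $\chi$ is a cutoff of bounded support. Since $\mathsf C_{33}\ne0$, we get $\int z^\nu\chi^2|\varphi_n'|^2\to0$. After cutting off and passing to a subsequence, we may thus assume that $\varphi_n$ is supported in $[b_n,\infty)$, with $b_n\to\infty$.

The functions $\tilde\varphi_n=z^{\nu/2}\varphi_n$ then satisfy $\|\tilde\varphi_n\|_{H^1(\mathbb R)}\to1$. Test (8) with $z^{-\nu/2}\Psi$, cut off near $z=0$, for $\Psi\in H^1(\mathbb R)$. Derivatives of the weight contribute $O(1/b_n)\|\Psi\|_{H^1}$. Hence $Q(\partial_z)\tilde\varphi_n\to0$ in $H^{-1}(\mathbb R)$, which contradicts (9). ∎

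**Lemma 4.** *Every $x_0\in D$, and in case (a) every $x_0\in\partial D$, has a neighbourhood $\mathcal U\subset\mathbb R^3$ such that*
$$\|\nabla u\|\le C\sup_{\|v\|_E\le1}|(M^{-1}\nabla u,\nabla v)|$$
*for all $u\in E$ vanishing outside $\mathcal U$.*

*Proof.* Let $x_0\in\partial D$ and $u\ne0$. In the chart, write $|u|_1^2=\int_{z>0}z^\nu|\nabla u|^2dy$. Let $\hat u(k,z)$ be the unitary Fourier transform in $(x_1,x_2)$, and put $\varphi_k(z)=\hat u(k,z/|k|)$. Then
$$|u|_1^2=\int_{\mathbb R^2}|k|^{1-\nu}\|\varphi_k\|_X^2\,dk.$$
Define $\hat v(k,z)=(\mathcal T_{k/|k|}\varphi_k)(|k|z)$ for $|k|>\delta$, and $\hat v=0$ otherwise. For small $\delta>0$, depending on $u$, Lemma 3 gives
$$\int z^\nu\,\mathsf C\nabla u\cdot\nabla\bar v\,dy=|v|_1^2\ge\frac{c_0}2|u|_1|v|_1>0. \tag{10}$$

The frequency cutoff ensures $v\in L^2(z^\nu dy)$. So (1), applied with $s=\nu+1$ along rays from the origin, gives $\int z^\nu|y|^{-2}|v|^2\le4|v|_1^2$. Fix a cutoff $\chi$ supported in the chart and equal to $1$ near $x_0$. By (2), $\|\chi v\|_E\le C|v|_1$, with $C$ independent of $u$ and $\delta$.

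For $\mathcal U$ small, $(M^{-1}\nabla u,\nabla(\chi v))$ is a fixed nonzero multiple of the left side of (10), up to an error $\varepsilon|u|_1|v|_1$. The coefficients are continuous, so $\varepsilon\to0$ as $\mathcal U$ shrinks. This proves the estimate.

For $x_0\in D$, argue in the same way on $\mathbb R^3$ without weight. Use the full Fourier transform, $\hat v=|k|^{-2}(k\cdot\mathsf Ck)\hat u$, and (7). ∎

### 4.2 Proof of Theorem 1

Suppose $\xi_n$ is a singular sequence for some $\omega\notin\Sigma$. Then $q(\xi_n,\xi_n)$ is bounded, so $\xi_n\rightharpoonup0$ in $V$. Put $u_n=\mathcal D\xi_n$, so that $u_n\rightharpoonup0$ in $Z$. Testing against compactly supported fields gives
$$\nabla u_n+u_n\mathbf A=M\xi_n+h_n,\qquad h_n=\mathcal G\xi_n+T(\omega)\xi_n\to0\ \text{ in }H.$$

Let $\chi\in C_c^\infty(\mathcal U)$, with $\mathcal U$ as in Lemma 4. In case (b), take $\mathcal U\Subset D$. Then $\mathbf A$, $M$ and $M^{-1}$ are bounded on $D\cap\operatorname{supp}\chi$. So $\chi u_n$ is bounded in $E$, and it tends to $0$ in $Z$ by Lemma 1. The same holds with $\partial_j\chi$ in place of $\chi$. Consequently
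$$M^{-1}\nabla(\chi u_n)=\chi\xi_n+o(1)\quad\text{in }H.$$
Since $\chi\xi_n\rightharpoonup0$ in $V$, Lemmas 1 and 4 give $\nabla(\chi u_n)\to0$. Hence $\chi\xi_n\to0$ in $H$.

In case (a), a partition of unity on $\overline D$ gives $\xi_n\to0$, a contradiction.

In case (b), we obtain $\xi_n\to0$ in $L^2_{\rm loc}(D)$. The negative part of $N^2$ is bounded and has compact support in $D$. So $(T(\omega)\xi_n,\xi_n)\to0$ reads
$$p_n-\omega(B\xi_n,\xi_n)-\omega^2\to0,\qquad p_n\ge0 .$$
Divide by $\omega$ and take imaginary parts. This gives $(p_n|\omega|^{-2}+1)\operatorname{Im}\omega\to0$. But $\mathbb R\subset\Sigma$ in case (b), so $\operatorname{Im}\omega\ne0$. Again we have a contradiction.

Thus $T(\omega)$ is semi-Fredholm on $\mathbb C\setminus\Sigma$. Each component of this set contains points $i\tau$ with $\tau$ real and $|\tau|$ arbitrarily large. There $\operatorname{Re}t_{i\tau}=q+\tau^2$ is coercive, so $T(i\tau)$ is invertible. The index is therefore zero throughout, and the analytic Fredholm theorem applies. Together with Section 3, this proves the claims about $T$.

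The proof used only that $\mathbf f$ is a constant real vector. Taking $\mathbf f=0$ with the same equilibrium gives the formula for $\sigma_{\rm ess}(L)$. ∎

### 4.3 Proof of the Corollary

If $N^2\not\equiv0$, then $\sigma(L)$ contains an interval, whereas $L$ has only countably many eigenvalues.

If $N^2\equiv0$, then $\mathbf A=0$ wherever $\mathbf g\neq0$. On the interior of $\{\mathbf g=0\}$, Poisson's equation makes $\rho$ constant, so $\mathbf A=0$ there too. By continuity $\mathbf A\equiv0$. The fields $\rho^{-1}\operatorname{curl}\psi$, with $\psi\in C_c^\infty(D)$, then lie in $\ker L$, and the nonzero spectrum is discrete by Theorem 1. This settles the claim for $L$, and for $T$ when $\Omega=0$.

If $\Omega\ne0$, Lemma 2 gives $(|\Omega|,2|\Omega|]\subset\Sigma$. Choose a unit eigenvector for each eigenvalue in this interval. Distinct eigenpairs satisfy
$$(B\xi,\xi')+(\omega+\omega')(\xi,\xi')=0.$$
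If there were uncountably many pairs, one would be a limit of others in the separable space $\mathbb R\times H$. It would satisfy $(B\xi,\xi)+2\omega=0$. This is impossible, since $\|B\|=2|\Omega|<2\omega$. ∎

## 5. Proof of Theorem 2

In case (a), $\mathcal D$ is a closed operator from $H$ to $Z$ with domain $V$. Its adjoint is $\mathcal D^*u=\nabla u+u\mathbf A$, with domain $E$. Let $\mathcal L$ be the restriction of $\mathcal D^*\mathcal D$ to $(\ker\mathcal D)^\perp$. By polar decomposition and Lemma 1, $\mathcal L$ has compact resolvent, and its eigenvalues $\alpha_j$ are the nonzero eigenvalues of $\mathcal D\mathcal D^*$.

**Step 1: the scalar problem.** We show that
$$\#\{j:\alpha_j\le\lambda\}\sim\frac{C_\nu\lambda^2}{4\pi}\int_{\partial D}|\mathbf g|^{-2}dS. \tag{11}$$
This is a law of the type in [VS]. We include a proof to identify the constant. Since $\big|\|\mathcal D^*u\|-\|\nabla u\|\big|\le C\|u\|_Z$, min–max lets us use the quotient $\|\nabla u\|^2/\|u\|_Z^2$ on $E$.

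Consider first $\|\varphi\|_X^2/\int z^{\nu-1}|\varphi|^2$ on $X$. Its eigenvalue equation is $-z\varphi''-\nu\varphi'+z\varphi=m\varphi$. The Laguerre functions $e^{-z}L_n^{(\nu-1)}(2z)$ form a complete set of eigenfunctions, with eigenvalues $2n+\nu$. Let $m_n(b)$ be the eigenvalues for functions vanishing on $[b,\infty)$. Functions of bounded support are dense in $X$, so $m_n(b)\downarrow2n+\nu$ as $b\to\infty$.

Next let $O\subset\mathbb R^2$ be bounded and open, with Dirichlet eigenvalues $\kappa_j^2$. Consider the model quotient
$$\int z^\nu|\nabla u|^2\Big/\int z^{\nu-1}|u|^2$$
on $O\times(0,h)$, with Dirichlet conditions except at $z=0$. Its eigenvalues are $\kappa_jm_n(\kappa_jh)$. The planar Weyl law gives $\#\{\kappa_j\le t\}\sim|O|t^2/4\pi$, and this count is at most $Ct^2$ for all $t>0$. By dominated convergence in $n$, the model counting function is asymptotic to
$$\frac{|O|\lambda^2}{4\pi}\sum_{n\ge0}(2n+\nu)^{-2}. \tag{12}$$

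In case (a), $w\mathbf A=0$ on $\partial D$. Hence $c^2/z\to|\mathbf g(x_0)|/\nu$ at the centre $x_0$ of a chart. In a small chart, the true quotient is therefore within a factor $1\pm\varepsilon$ of $|\mathbf g(x_0)|/\nu$ times the model quotient. Divide $\partial D$ into finitely many pieces with boundaries of area zero, each relatively compact in such a chart.

For the lower bound, use disjoint thin cylinders over slightly smaller open pieces.

For the upper bound, cover $\overline D$ by cylinders over slightly larger pieces and one interior set. Take a subordinate partition $\sum\chi_i^2=1$. Then
$$\|\nabla u\|^2\ge\sum_i\|\nabla(\chi_iu)\|^2-C\|u\|_Z^2 .$$
By min–max, the count at $\lambda$ is at most the sum of the local counts at $\lambda+C$. The interior set contributes $O(\lambda^{3/2})$.

Apply (12) in both bounds, and let $\varepsilon$ and the area errors tend to zero. This proves (11).

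**Step 2: the full system.** Write $T(\omega)=\mathcal D^*\mathcal D-\omega^2+\mathcal C$, where $\mathcal C=\mathcal N-\mathcal G-\omega B$ is bounded. Use the splitting $H=\ker\mathcal D\oplus(\ker\mathcal D)^\perp$, with indices $0$ and $1$. For large real $\omega$, the operator $\omega^2-\mathcal C_{00}$ is invertible. So $\ker T(\omega)$ is isomorphic to the kernel of
$$\mathcal L-\omega^2+\mathcal R(\omega),\qquad \mathcal R=\mathcal C_{11}+\mathcal C_{10}(\omega^2-\mathcal C_{00})^{-1}\mathcal C_{01}.$$
Here $\mathcal R$ is self-adjoint, $\|\mathcal R(\omega)\|=O(\omega)$, and $\|\mathcal R'(\omega)\|=O(1)$.

On some half-line $\omega\ge\omega_1$, the $j$th eigenvalue of this operator is therefore continuous and strictly decreasing. It equals $\alpha_j-\omega^2+O(\omega)$, uniformly in $j$. For all but finitely many $j$, it has exactly one zero, located at $\sqrt{\alpha_j}+O(1)$. By Theorem 1, $[\omega_0,\omega_1]$ contains only finitely many eigenvalues of $T$. Now (11) proves Theorem 2. ∎

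## 6. Proof of Theorem 3

Write $z=R-r$, $\mathbf g=-g\,\mathbf e_r$, $\mathbf A=A\,\mathbf e_r$ and $\xi_r=\xi\cdot\mathbf e_r$. Since $g=4\pi\mathsf Gr^{-2}\int_0^r\rho\, t^2dt$ is comparable to $r$,
$$|A|\le C/z,\qquad |N^2|\le Cr/z,\qquad A^2\le C|N^2|/(rz). \tag{13}$$

### 6.1 An endpoint lemma

**Lemma 5.** *Let $\mu$ be real and continuous on $(0,\delta]$, with $z\mu(z)\to\mu_0\in\mathbb R$ as $z\to0$. With norms in $L^2(0,\delta)$:*

1. *$\|z^{-3/4}F\|\le C_\delta(\|F\|+\|F'+\mu F\|)$ for $F\in H^1$ vanishing near $0$.*
2. *A set bounded in $\|F\|+\|z^{1/2}(F'+\mu F)\|$ is precompact in $L^2$.*

*Proof.* Put $\mathcal E(z,t)=\exp\int_z^t\mu$ and $h=F'+\mu F$. If $\mu_1<\mu_0<\mu_2$, then $\mathcal E\le C(t/z)^{\mu_1}$ for $t<z$, and $\mathcal E\le C(t/z)^{\mu_2}$ for $t>z$. Consider the right inverses of $\partial_z+\mu$ given by
$$R_0h=\int_0^z\mathcal E(z,t)h(t)\,dt,\qquad R_1h=-\int_z^\delta\mathcal E(z,t)h(t)\,dt.$$

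For the first claim, if $\mu_0>-\frac12$, use $F=R_0h$ and $\mu_1>-\frac12$. Otherwise use $F=R_1h+F(\delta)\mathcal E(\cdot,\delta)$ and $\mu_2=-\frac13$, noting that $|F(\delta)|\le C_\delta(\|F\|+\|h\|)$. In each case, $z^{-3/4}\mathcal E$ is square integrable on the relevant triangle.

For the second claim, use $R_0$ with $\mu_1>0$ if $\mu_0>0$. Otherwise use $R_1$ with $\mu_2=\frac14$. Now $t^{-1/2}\mathcal E$ is square integrable on the relevant triangle, so $R_ih$ ranges over a precompact set. The difference $F-R_ih$ is bounded in $L^2$ and solves the homogeneous equation, so it lies in a space of dimension at most one. ∎

### 6.2 Reduction and completeness

The form $q$ is invariant under $O(3)$. Degree, order and parity therefore decompose $H$ into reducing subspaces: the toroidal fields, and the spaces $H_{lm}$ of spheroidal fields
$$\xi=\rho^{-1/2}\big(r^{-2}F(r)Y_{lm}\mathbf e_r+r^{-1}U(r)\nabla_{S^2}Y_{lm}\big).$$
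Toroidal fields have $\xi_r=0$ and $\operatorname{div}(\rho\xi)=0$, so $L$ vanishes on them.

Put $\Lambda=l(l+1)$ and $\mu=-g/c^2-\rho'/(2\rho)$. The function $\mu$ is continuous on $[0,R)$, and $z\mu$ has a finite limit at $R$. On $H_{lm}$,
$$\|\xi\|^2=\int_0^R(r^{-2}|F|^2+\Lambda|U|^2)\,dr,\qquad \|\mathcal D\xi\|_Z^2=\int_0^Rc^2r^{-2}|h|^2dr,$$
where $h=F'+\mu F-\Lambda U$.

For $l=0$, these formulas give $|F|^2\le Cr^3\|\xi\|_V^2$ near the origin. Lemma 5 and Rellich's theorem then show that $L_0$ has compact resolvent.

Let $l\ge1$. Let $K$ be the closure in $H_{lm}$ of the fields with $h=0$ and $F\in H^1$ compactly supported in $(0,R)$. By Lemma 5 and (13), the $H$ and $V$ norms are equivalent on these fields. Hence $K\subset V$, $\mathcal DK=0$, and
$$V\cap H_{lm}=K\oplus V_1,\qquad V_1=V\cap H_{lm}\cap K^\perp ,$$
where orthogonality is taken in $H$.

**Lemma 6.** *The embedding $V_1\subset H$ is compact.*

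*Proof.* Orthogonality to $K$ means $U'-\mu U=r^{-2}F$. Let $\xi_n\rightharpoonup0$ in $V_1$. Lemma 5, applied to both $F_n$ and $U_n$, shows that they tend to $0$ in $L^2(\delta,R)$ for each $\delta>0$. They also tend to $0$ pointwise on $(0,R)$, since they are weakly null in $H^1_{\rm loc}$.

Near the origin we use
$$(F\bar U)'=r^{-2}|F|^2+\Lambda|U|^2+h\bar U.$$
The right side and $F\bar U/r$ are integrable near $0$, so $F\bar U\to0$ there. Therefore
$$\int_0^\delta(r^{-2}|F_n|^2+\Lambda|U_n|^2)\,dr\le|F_n(\delta)U_n(\delta)|+C\delta\|\xi_n\|_V^2.$$
Let $n\to\infty$, and then $\delta\to0$. ∎

Define $J:K\to L^2(D,\rho)$ by $J\xi=r^{1/2}z^{-5/8}\xi_r$. For a compact self-adjoint operator $S$, let $n_\pm(\varepsilon,S)$ count the eigenvalues of $\pm S$ that exceed $\varepsilon$.

**Lemma 7.** *The operator $J$ is compact. For bounded continuous real $\beta$ on $(0,R)$,*
$$\lim_{\varepsilon\to0}\varepsilon^{1/2}n_\pm(\varepsilon,J^*\beta J)=\frac{\sqrt\Lambda}\pi\int_0^R\sqrt{\max(\pm\beta,0)\,r^{-1}z^{-5/4}}\,dr. \tag{14}$$

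*Proof.* Put $p=\exp(-2\int\mu)$ and $F=\sqrt p\,y$. The Rayleigh quotient becomes
$$\frac{\int p\,\beta\,r^{-1}z^{-5/4}|y|^2dr}{\int p\,(\Lambda^{-1}|y'|^2+r^{-2}|y|^2)\,dr}.$$
On $[\delta,R-\delta]$ this is a regular problem. Dirichlet–Neumann bracketing on short intervals gives (14) there, for either boundary condition, with the integral restricted to $[\delta,R-\delta]$. This yields the lower bound.

For the upper bound we must control the two end intervals. By Lemma 5, the denominator on $(R-\delta,R)$ dominates half of itself plus $c_\delta\int pz^{-3/2}|y|^2$. Cut both end intervals dyadically. On each piece, $p$ varies by a bounded factor.

On a piece of length $\ell$ near $R$, the quotient is at most
$$\frac{C\ell^{-5/4}\int|y|^2}{\int(|y'|^2+c_\delta\ell^{-3/2}|y|^2)}$$
in modulus. Its Neumann eigenvalues are at most $C_\delta\ell^{1/4}$ for the constant mode, and $C\ell^{3/4}n^{-2}$ for $n\ge1$. Near $0$, the corresponding bounds are $C\ell$ and $C\ell n^{-2}$.

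Summing over the pieces, the ends contribute at most $C\delta^{3/8}\varepsilon^{-1/2}+O_\delta(\log(1/\varepsilon))$. Taking $\beta=1$ proves compactness. Letting $\varepsilon\to0$ and then $\delta\to0$ proves (14). ∎

Call a function on $K$ *negligible* if, for every $\tau>0$, its modulus is at most $\tau\|J\xi\|^2$ on a closed subspace of finite codimension. If $\mathcal K\subset L^2(D,\rho)$ is precompact, a finite net shows that $\sup_{v\in\mathcal K}|(J\xi,v)|^2$ is negligible. Adding a negligible bounded form to $J^*\beta J$ does not change (14): compare with $\beta\pm\tau$ and let $\tau\to0$.

Two terms will be shown to be negligible.

*Self-gravity.* By (4),
$$(\xi,\nabla\phi)=(\mathcal D\xi,\phi)_Z-\int_D\rho\,\big(A(rz)^{1/2}\xi_r\big)\,\overline{(rz)^{-1/2}\phi}\,dx. \tag{15}$$
The set $(rz)^{-1/2}\mathcal B$ is precompact in $L^2(D,\rho)$. Near $R$ this is Lemma 1. Near $0$ it follows from Rellich's theorem and Hardy's bound $\int|\phi|^2r^{-2}dx\le4$. For $\xi\in K$, we have $\mathcal D\xi=0$ and $A(rz)^{1/2}\xi_r=Az^{9/8}J\xi$, with $Az^{9/8}$ bounded. By (3), $(\mathcal G\xi,\xi)$ is negligible, and hence so is $\|\mathcal G\xi\|^2$.

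*Coupling to $V_1$.* We have
$$(\mathcal N\xi,\zeta)=\big(J\xi,\ N^2r^{-1/2}z^{5/8}\zeta_r\big).$$
By (13), the square of the last weight is at most $Cz^{1/4}|N^2|$. With Lemma 6, this shows that $\zeta\mapsto N^2r^{-1/2}z^{5/8}\zeta_r$ is compact from $V_1$ to $L^2(D,\rho)$.

Put $\beta_0=N^2z^{5/4}/r$, which is bounded and continuous on $(0,R)$. We have shown that, on $K$,
$$q(\xi,\xi)-(\beta_0J\xi,J\xi)\quad\text{and}\quad\sup_{\zeta\in V_1,\ \|\zeta\|_V\le1}|q(\xi,\zeta)|^2\quad\text{are negligible}. \tag{16}$$
The same estimates give
$$|q(\xi,\zeta)|\le C\|J\xi\|\,\|\zeta\|_V\qquad(\xi\in K,\ \zeta\in V). \tag{17}$$

Suppose $\xi_n$ is a singular sequence for $L_l-\lambda$, with $\lambda\ne0$. Write $\xi_n=\kappa_n+\zeta_n\in K\oplus V_1$. Both parts are weakly null in $V$, and Lemma 6 gives $\zeta_n\to0$ in $H$. By (17) and compactness of $J$,
$$\lambda\|\kappa_n\|^2=q(\xi_n,\kappa_n)+o(1)\to0.$$
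This is a contradiction. So the nonzero spectrum of $L_l$ is discrete, and $L_l$ has an orthonormal eigenbasis. Taking the direct sum and using Theorem 1 proves part 1.

### 6.3 The g-modes

By Lemma 6, there is an $H$-orthogonal splitting $V_1=V_0\oplus V_2$ with $\dim V_0<\infty$ and $q(\zeta,\zeta)\ge2\|\zeta\|^2$ on $V_2$. For $|\lambda|\le1$, the form $q-\lambda$ is then coercive on $V_2$ in the $V$ norm. Eliminating the $V_2$ component defines an operator $S_\lambda$ on $K\oplus V_0$:
$$(S_\lambda\xi,\xi)=q(\xi,\xi)-\sup_{0\ne\zeta\in V_2}\frac{|q(\xi,\zeta)|^2}{q(\zeta,\zeta)-\lambda\|\zeta\|^2}.$$
It is self-adjoint, and compact by (17). It is norm-continuous and nonincreasing in $\lambda$, and
$$\dim\ker(L_l-\lambda)=\dim\ker(S_\lambda-\lambda).$$

For $0<t\le1$, let $s_j^\pm(t)$ be the $j$th largest positive eigenvalue of $\pm S_{\pm t}$, or zero if there is none. The function $s_j^\pm(t)-t$ is continuous and strictly decreasing. Counting its zeros shows that the number of eigenvalues of $\pm L_l$ in $(\varepsilon,1]$ is
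$$n_\pm(\varepsilon,S_{\pm\varepsilon})-n_\pm(1,S_{\pm1}). \tag{18}$$

We have $S_1\le S_{\pm\varepsilon}\le S_{-1}$. By (16), the forms of $S_1$ and $S_{-1}$ on $K$ differ negligibly from that of $J^*\beta_0J$. By Lemma 7, (18) therefore equals
$$\varepsilon^{-1/2}\Big(\frac{\sqrt{l(l+1)}}\pi\int_0^R\sqrt{\max(\pm N^2,0)}\,\frac{dr}r+o(1)\Big).$$
If $\pm N^2>0$ somewhere, inverting this relation gives the stated asymptotics.

It remains to prove the converse. If $N^2\le0$ everywhere, the form of $S_\lambda$ is nonpositive on $K$. So (18), with the plus sign, is at most $\dim V_0$.

If $N^2\ge0$ everywhere, (13) gives $\int\rho A^2rz|\xi_r|^2\le C(\mathcal N\xi,\xi)$. In (15), the pairs $(\phi,(rz)^{-1/2}\phi)$ with $\phi\in\mathcal B$ form a precompact subset of $Z\times L^2(D,\rho)$. A finite net and (3) then give
$$(\mathcal G\xi,\xi)\le\|\mathcal D\xi\|_Z^2+(\mathcal N\xi,\xi)$$
on a subspace of $V$ of finite codimension. So $L$ has only finitely many negative eigenvalues. This completes the proof of Theorem 3. ∎
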